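\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title{Symplectic fillings realise every recursively enumerable set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every recursively enumerable set is realised by the fundamental groups of the symplectic fillings of a single contact homology $3$-sphere. In particular, the list of fillings of a fixed contact $3$-manifold can be non-recursive, and no algorithm decides whether the minimal fillings of a contact $3$-manifold are unique, or finite in number, up to homeomorphism. The results hold for weak, strong, exact and Stein fillings at once.
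\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
A basic problem in contact topology is to list the symplectic fillings of a given contact $3$-manifold. The first answers were finite lists, for $S^3$ \cite{E1} and for lens spaces \cite{McDuff,Lisca}. Infinite families were then found by Ozbagci and Stipsicz \cite{OS} and by Smith \cite{Smith}; they can be exotic \cite{AEMS}, have a prescribed fundamental group \cite{AkO}, or have unbounded Euler characteristic \cite{BV}. Very recently, Baykur \cite{Baykur} and Ozbagci \cite{O1,O2} showed that they occur even for planar contact structures. All this leaves open how complicated the complete list can be, and whether there is always a procedure for deciding what is on it. We show that there is no such procedure, and that recursive enumerability is the only general restriction.

Contact manifolds are closed, connected and co-oriented, and are given to an algorithm by a contact surgery diagram. A filling is \emph{minimal} when it contains no symplectic sphere of square $-1$. Stein fillings are exact, exact fillings are minimal and strong, and strong fillings are weak. Our main result concerns a fixed sequence $G_1,G_2,\dots$ of infinite, finitely presented groups, defined in Section \ref{section:two}. They are pairwise non-isomorphic, because the largest order of a torsion element of $G_k$ is $k$.

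\begin{teo}
\label{teo:main}
Let $S$ be a recursively enumerable set of positive integers. From a Turing machine which enumerates $S$ one can construct a contact integer homology sphere $(Y_S,\xi_S)$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Every minimal weak filling is diffeomorphic to a Stein filling. All of them have trivial first homology and the same intersection form.
\item The fundamental groups of the weak fillings, and also those of the Stein fillings, are exactly the trivial group and the groups $G_k$ with $k\in S$.
\item Any two simply connected minimal weak fillings are homeomorphic.
\end{enumerate}
The same statement holds with a hyperbolic rational homology sphere in place of an integer homology sphere.
\end{teo}

For example, there is a contact $3$-manifold which has a filling with fundamental group $G_k$ precisely when $k$ is prime. No other sets than those in Theorem \ref{teo:main} can arise from Stein fillings.

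\begin{cor}
\label{cor:sets}
A set of positive integers has the form
\[\{k\ :\ (Y,\xi)\text{ has a Stein filling with fundamental group }G_k\}\]
for some contact $3$-manifold $(Y,\xi)$ if and only if it is recursively enumerable. In particular, there is one contact homology sphere for which no algorithm decides, given $k$, whether $G_k$ is the fundamental group of a filling.
\end{cor}

The two questions most often asked about fillings, uniqueness and finiteness, are unsolvable as well.

\begin{cor}
\label{cor:unique}
No algorithm decides which of the following holds for a Stein fillable contact $3$-manifold, even if it is promised that one of them does:
\begin{enumerate}[label=(\alph*)]
\item all its minimal weak fillings are homeomorphic;
\item its Stein fillings have infinitely many different fundamental groups.
\end{enumerate}
This remains true if the input is restricted to integer homology spheres, or to hyperbolic manifolds.
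\end{cor}

Hence uniqueness and finiteness are undecidable for each of the four kinds of minimal filling, both up to homeomorphism and up to homotopy equivalence. Knowing that the answer is finite does not help to estimate it.

\begin{cor}
\label{cor:bound}
No computable function of a contact surgery diagram bounds the number of fundamental groups of Stein fillings for all contact $3$-manifolds for which this number is finite.
\end{cor}

Our building block is the Seifert fibred space $M_0=M(-2;\frac12,\frac12,\frac12,\frac12)$ with its Stein fillable zero-twisting structure $\eta$. This is the simplest of the fillable manifolds with separating half convex Giroux torsion studied by Cavallo and Matkovi\v c \cite{CM}. It is the unit cotangent bundle of the Klein bottle $K$, and it is planar \cite{OO,CM}. Explicitly, $M_0$ is the quotient of $\R^3$ by the maps
\[r(x,y,\theta)=(x+1,-y,-\theta),\qquad t(x,y,\theta)=(x,y+1,\theta),\qquad f(x,y,\theta)=(x,y,\theta+1),\]
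and $\eta$ is the kernel of $\alpha=\cos(2\pi\theta)\,\dd x+\sin(2\pi\theta)\,\dd y$. Thus
\begin{equation}
\label{eq:block}
\pi_1(M_0)=\langle\, r,t,f\ |\ tf=ft,\ \ rtr^{-1}=t^{-1},\ \ rfr^{-1}=f^{-1}\,\rangle,
\end{equation}
and the filling $D^*K$ kills the cotangent fibre $f$.

Li and Ozbagci \cite{LO} proved that every minimal weak filling of $(M_0,\eta)$ is homeomorphic to $D^*K$. However, $\eta$ rotates by $\pi$ across the layer $\{0<\theta<\frac12\}$, and shearing this layer gives contactomorphisms which do not extend over $D^*K$. Ozbagci \cite{O2} discovered that a non-extending contactomorphism of $(M_0,\eta)$, combined with one Legendrian surgery, produces infinitely many Stein fillings. We use his mechanism, together with the following converse.

\begin{prop}
\label{prop:block}
For every $c\in\Z$ there is a Stein filling $D_c$ of $(M_0,\eta)$, diffeomorphic to $D^*K$, such that $\pi_1(D_c)$ is the quotient of $\pi_1(M_0)$ by the relation $f=t^c$. Every Stein filling of $(M_0,\eta)$ is homeomorphic, relative to the boundary, to one of the $D_c$.
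\end{prop}

So a filling of $(M_0,\eta)$ amounts to the choice of an integer, which the boundary does not see. To combine several such choices without creating new fillings we use the following result \cite[Theorem 1.4]{ChM}. A Legendrian knot is \emph{doubly stabilised} if it has the form $S_+S_-(L)$. A link is doubly stabilised if each component is, in the complement of the other ones.

\begin{teo}[Christian--Menke]
\label{teo:ChM}
Let $(M',\xi')$ be obtained from $(M,\xi)$ by Legendrian surgery on a doubly stabilised knot. Then every weak filling of $(M',\xi')$ is obtained from a weak filling of $(M,\xi)$ by attaching a symplectic $2$-handle along this knot.
\end{teo}

Let $(Y_0,\xi_0)$ be the connected sum of $m$ copies of $(M_0,\eta)$ and $g$ copies of the tight $S^1\times S^2$, and write $r_j,t_j,f_j$ for the generators \eqref{eq:block} of the $j$-th copy of $M_0$. For $c=(c_1,\dots,c_m)\in\Z^m$, let $V_c$ be the boundary connected sum of $D_{c_1},\dots,D_{c_m}$ and $g$ copies of $S^1\times D^3$. Given a Legendrian link $L\subset Y_0$, let $W_c$ be the Stein domain obtained by attaching $2$-handles to $V_c$ along $L$. Its contact boundary $(Y,\xi)$ does not depend on $c$.

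\begin{prop}
\label{prop:fillings}
If $L$ is doubly stabilised, then every minimal weak filling of $(Y,\xi)$ is diffeomorphic to a Stein filling, and is homeomorphic to $W_c$ for some $c\in\Z^m$. The Euler characteristic and the signature of $W_c$ do not depend on $c$, and
\begin{equation}
\label{eq:pi}
\pi_1(W_c)=\pi_1(Y_0)\big/\ncl{\,L,\ f_1t_1^{-c_1},\dots,f_mt_m^{-c_m}}.
\end{equation}
\end{prop}

Theorem \ref{teo:main} is proved by choosing $L$ so that the integers $c_j$ become the unknowns of a Diophantine system. Multiplication comes from identifying the loop $t$ of one block with a word in the loop $f$ of another. A simple group ensures that the fundamental group collapses as soon as one equation fails. Such a collapse is in the spirit of the Adian--Rabin construction \cite{Rabin}, but the situation differs from the classical one: there the instance of the problem is written into the manifold, while here one contact manifold serves for all $k$ and the search for a solution is carried out by its fillings.

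\begin{remark}
All our contact manifolds are Stein fillable. We do not know whether fillability itself is undecidable in dimension three, and our argument does not address this. Nor do we classify the fillings in Theorem \ref{teo:main} up to diffeomorphism.
\end{remark}

\section{Proofs}
\label{section:two}

We begin with the fillings of a single block.

\begin{proof}[Proof of Proposition \ref{prop:block}]
The map $\Psi(x,y,\theta)=(x,y+\theta,\theta)$ commutes with $r$ and $t$ and conjugates $f$ to $ft$. It therefore descends to $M_0$, and $\Psi^*\alpha=\alpha+\sin(2\pi\theta)\,\dd\theta$. The forms $\alpha_\tau=\alpha+\tau\sin(2\pi\theta)\,\dd\theta$ are invariant under $r$, $t$ and $f$, and $\alpha_\tau\wedge\dd\alpha_\tau=\alpha\wedge\dd\alpha$ for all $\tau$. By Gray's theorem $\Psi$ is isotopic to a contactomorphism $\psi$. Let $D_c$ be $D^*K$, with its boundary identified with $M_0$ by $\psi^{-c}$. The kernel of $\pi_1(M_0)\to\pi_1(D_c)$ is then generated by $ft^{-c}$.

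Now let $V$ be any Stein filling. By \cite[Corollary 1.2]{LO} there is a homeomorphism $V\to D^*K$. Hence $\pi_1(M_0)\to\pi_1(V)$ is onto, and its kernel is the image of $\langle f\rangle$ under an automorphism of $\pi_1(M_0)$. The lattice $\langle t,f\rangle\cong\Z^2$ is characteristic, being the kernel of the projection to $H_1(M_0;\Z)/\text{torsion}$. So the kernel is generated by a primitive element $f^pt^q$ of this lattice.

Suppose that $p\neq\pm1$, and take $n\geq2$ dividing $p$. The finite index subgroup $\langle r^2,t,f^n\rangle$ contains the kernel, so the corresponding cover of $M_0$ extends to a finite cover of $V$, which is again a Stein domain. Its boundary is the $3$-torus with the structure $\xi_n$ making $n$ full turns, and this is not Stein fillable for $n\geq2$ by \cite{E2}. Therefore $p=\pm1$, and the kernel is generated by $ft^{-c}$ for some $c\in\Z$.

It remains to make the homeomorphism the identity on the boundary. After changing the boundary identification by a power of $\psi$ we may assume $c=0$. Then the homeomorphism $V\to D^*K$ restricts to a self-homeomorphism $h$ of $M_0$ which preserves $\langle f\rangle$. The manifold $M_0$ is flat and Haken, so $h$ is homotopic to an affine map by Bieberbach's theorem, and isotopic to it by \cite{Waldhausen}. An affine map which preserves $\langle f\rangle$ permutes the $\theta$-circles isometrically, and hence extends radially over the disc bundle $D^*K$. Thus $h$ extends too, and composing with the inverse of the extension gives the required homeomorphism.
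\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fillings}]
Let $W$ be a minimal weak filling of $(Y,\xi)$. Each component of $L$ is still doubly stabilised after surgery on the other components. We can therefore apply Theorem \ref{teo:ChM} to one component at a time, and find that $W$ is obtained from a weak filling $V$ of $(Y_0,\xi_0)$ by attaching $2$-handles along $L$. Since $W$ is minimal, so is $V$.

The structure $\xi_0$ is planar, as a connected sum of planar structures. By the theorem of Niederkr\"uger and Wendl \cite{NW}, every weak filling of a planar contact manifold deforms to a blow-up of a Stein filling. Minimality is invariant under deformation, so $V$ carries a Stein structure filling $\xi_0$. This structure extends over the handles, which shows that $W$ is diffeomorphic to a Stein filling of $(Y,\xi)$.

By Eliashberg's theorem on fillings of connected sums (\cite{E1}, \cite[Theorem 16.7]{CE}), $V$ splits along the connected sum spheres as a boundary connected sum of Stein fillings of the summands, and the fillings of $S^1\times S^2$ are copies of $S^1\times D^3$. By Proposition \ref{prop:block}, $V$ is homeomorphic relative to the boundary to some $V_c$. Hence $W$ is homeomorphic to $W_c$.

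Equation \eqref{eq:pi} follows from van Kampen's theorem. Finally, $\chi(V_c)=1-m-g$ and $H_2(V_c;\Z)=0$ for every $c$, and $W_c$ is the union of $V_c$ with a fixed cobordism. The Euler characteristic and the signature are additive under this gluing, so they do not depend on $c$.
\end{proof}

The next lemma lets us prescribe the relations in \eqref{eq:pi} and at the same time obtain a homology sphere.

\begin{lemma}
\label{lemma:link}
Let $w_1,\dots,w_p\in\pi_1(Y_0)$ be elements whose classes generate $H_1(Y_0;\Z)$. One can construct a doubly stabilised Legendrian link $L\subset Y_0$ such that:
\begin{enumerate}[label=(\roman*)]
\item the first $p$ components are freely homotopic to $w_1,\dots,w_p$, and the others are null-homotopic;
\item Legendrian surgery on $L$ gives an integer homology sphere;
\item two of the components lie in a ball, and have smooth surgery framings $+1$ and $-1$.
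\end{enumerate}
\end{lemma}
\begin{proof}
We first find a smooth framed link with these properties. Write $Y_0$ as integral surgery on an $n$-component link $U\subset S^3$ with linking matrix $N_0$. Choose a framed link $J$ in the complement of $U$ which represents $w_1,\dots,w_p$. Let $N$ be the linking matrix of $U\cup J$, which has size $d=n+p$.

Start with a small unknot, slide it over components of $U$, and change its crossings with $J$. The result is null-homotopic in $Y_0$, and its vector of linking numbers with $U\cup J$ can be any element of $\Lambda=N_0\Z^n\oplus\Z^p$. Since $J$ generates $H_1(Y_0;\Z)=\Z^n/N_0\Z^n$, we have $\Lambda+N\Z^d=\Z^d$. Hence there is an integer $d\times d$ matrix $C$ such that the columns of $I+NC$ lie in $\Lambda$. Add $d$ null-homotopic knots whose linking vectors are these columns. Their framings and mutual linking numbers can be chosen freely, by further crossing changes, so we can arrange that the total linking matrix is
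\[
\begin{pmatrix}N&I+NC\\ I+C^TN&C+C^T+C^TNC\end{pmatrix}
=\begin{pmatrix}I&0\\ C^T&I\end{pmatrix}\begin{pmatrix}N&I\\ I&0\end{pmatrix}\begin{pmatrix}I&C\\ 0&I\end{pmatrix}.
\]
This matrix is unimodular. Adding two split unknots with framings $+1$ and $-1$ gives a framed link satisfying (i)--(iii).

Take any Legendrian realisation of this link. Connected sum with a local right-handed trefoil of Thurston--Bennequin number $1$ raises the contact framing of a component by $2$, and changes neither homotopy classes nor linking numbers. Repeat this until the contact framing of each component exceeds the desired surgery framing by at least $3$. Then stabilise each component, using both signs, until the excess is exactly $1$. The resulting link is doubly stabilised, and Legendrian surgery on it has the linking matrix constructed above.
\end{proof}

We now define the groups $G_k$. Burger and Mozes \cite{BM} constructed finitely presented, torsion-free simple groups which act freely and cocompactly on a product of two trees. Fix one of them, and call it $Q$. It is an amalgam of non-abelian free groups, and it contains $\Z^2$, because compact complete square complexes contain periodic flats \cite{Wise}. These are the only facts about $Q$ that we use.

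Let $\zeta=e^{i\pi/3}$ and $R=\Z[\zeta]$, so that $1,\zeta$ is a basis of $R$ and
\begin{equation}
\label{eq:zeta}
\zeta^2=\zeta-1,\qquad \zeta^3=-1 .
\end{equation}
Fix an embedding of the additive group $R\cong\Z^2$ in $Q$. Fix also an element $q\in Q$ no non-zero power of which lies in $R$. One of any two generators of a non-abelian free subgroup has this property, since their powers do not commute. For $k\geq0$ put
\[E_k=R\oplus R/kR,\qquad A_k=E_k\rtimes\langle s\rangle,\qquad B_k=(Q\times R/kR)*_{E_k}A_k,\]
where $s$ has infinite order and acts on $E_k$ as multiplication by $\zeta$. The infinite cyclic groups $\langle q\rangle$ and $\langle s\rangle$ lie in different factors of $B_k$ and meet $E_k$ trivially. By the normal form theorem, $q$ and $s$ freely generate a subgroup of $B_k$. Identify them with a fixed basis of a free subgroup of rank two in a second copy $Q'$ of $Q$, and set
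\[G_k=B_k*_{\langle q,s\rangle}Q'.\]
We write the subgroup $E_0=R\oplus R$ of $G_0$ additively, with $R$-basis $u=(1,0)$ and $z=(0,1)$.

\begin{lemma}
\label{lemma:group}
The groups $G_k$ are finitely presented and infinite, and have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $G_k=G_0/\ncl{kz}$.
\item Every element $au+bz\in E_0$ with $a\neq0$ normally generates $G_0$. Moreover, $G_0$ is perfect.
\item For $k\geq1$, the largest order of a torsion element of $G_k$ is $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $G_k$ contains $Q$, and is obtained by amalgamating finitely presented groups along finitely generated subgroups. The normal closure of $kz$ contains its conjugate $k\zeta z$, and hence all of $kRz$. Killing $kRz$ turns the presentation of $G_0$ into that of $G_k$, which proves (i).

For (ii), let $H$ be the normal closure of $au+bz$. In $Q\times R$ the commutator of this element with $h\in Q$ equals the commutator of $a$ with $h$. It is non-trivial for some $h$, since $Q$ has trivial centre. Thus $H$ meets $Q$ non-trivially, and so contains it. In particular $q\in H$, whence $Q'\subset H$ and $s\in H$. It follows that $H$ contains $(\zeta-1)E_0$, which is all of $E_0$ because $\zeta-1$ is a unit by \eqref{eq:zeta}. So $H=G_0$. As $G_0$ is normally generated by the perfect group $Q$, it is perfect.

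For (iii), a torsion element of an amalgam is conjugate into one of the factors. So a torsion element of $G_k$ is conjugate into $Q\times R/kR$, $A_k$ or $Q'$. Since $Q$ is torsion-free, all the torsion of these three groups lies in $R/kR\cong(\Z/k)^2$, which embeds in $G_k$.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{teo:main}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, one can compute from the given machine an integer polynomial $P$ such that an integer $k$ belongs to $S$ if and only if $P(k,\cdot)$ has an integer zero. Introduce a new unknown for each constant, sum and product met in evaluating $P$. This gives a finite system $\Sigma$ in unknowns $X_1,\dots,X_n$, all of whose equations have one of the forms
\[X_i=1,\qquad X_i+X_j=X_l,\qquad X_iX_j=X_l,\]
and such that $S$ is the set of values of $X_1$ at the integer solutions of $\Sigma$.

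Fix a finite presentation of $G_0$ with $g$ generators, and words in them representing $u$, $z$ and $s$. Form $Y_0$ from $g$ copies of $S^1\times S^2$, one for each generator, and from the following copies of $M_0$: one labelled $i$ for each unknown $X_i$, one labelled $e$ for each multiplicative equation $e$ of $\Sigma$, and one more labelled $o$. Let $m$ be the number of these copies. We impose four groups of relations on $\pi_1(Y_0)$.
\begin{enumerate}[label=(R\arabic*)]
\item The defining relations of $G_0$.
\item For every label $b$, the relations $r_b=s^3$ and $(s^2f_bs^{-2})f_b=sf_bs^{-1}$.
\item The relations $t_i=u$ for $i=1,\dots,n$ and $t_o=uz$. For each equation $e$ of the form $X_iX_j=X_l$, the relation $t_e=u\,(sf_js^{-1})$.
\item For each equation $X_i=1$, the relation $f_i=u$. For each equation $X_i+X_j=X_l$, the relation $f_if_j=f_l$. For each equation $e$ of the form $X_iX_j=X_l$, the relation $f_e=f_i\,(sf_ls^{-1})$. Finally, the relation $f_o=f_1$.
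\end{enumerate}
The quotient by these relations is perfect. Indeed, in its abelianisation the generators of $G_0$ vanish by Lemma \ref{lemma:group}(ii), then $r_b$ and $f_b$ vanish by (R2), and then $t_b$ vanishes by (R3). So Lemma \ref{lemma:link} applies to the relators (R1)--(R4), and provides a doubly stabilised link $L$. We define $(Y_S,\xi_S)$ to be the result of Legendrian surgery on $L$. It is an integer homology sphere, and every step of its construction is effective.

Let $c\in\Z^m$. By \eqref{eq:pi}, the group $\pi_1(W_c)$ is obtained by adding the relations $f_b=t_b^{c_b}$ to (R1)--(R4) and to the relations \eqref{eq:block} of each block. We use $r_b=s^3$ to eliminate $r_b$. We use (R3) and $f_b=t_b^{c_b}$ to eliminate $t_b$ and $f_b$, first for the labels $1,\dots,n$ and then for the remaining ones. They are replaced by the following elements of $E_0\subset G_0$:
\begin{align*}
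t_i&=u, & f_i&=c_iu,\\
t_e&=(1+c_j\zeta)u, & f_e&=c_e(1+c_j\zeta)u \qquad\text{for } e=(X_iX_j=X_l),\\
t_o&=u+z, & f_o&=c_o(u+z).
\end{align*}
The subgroup $E_0$ is abelian and $s$ acts on it as $\zeta$. By \eqref{eq:zeta}, the relations \eqref{eq:block} and the second relation in (R2) therefore already hold in $G_0$. Only (R4) is left, and so $\pi_1(W_c)$ is the quotient of $G_0$ by the normal closure of the following elements:
\begin{equation}
\label{eq:tests}
\begin{aligned}
&(c_i-1)\,u &&\text{for each equation } X_i=1,\\
&(c_i+c_j-c_l)\,u &&\text{for each equation } X_i+X_j=X_l,\\
&\big((c_e-c_i)+(c_ec_j-c_l)\zeta\big)\,u &&\text{for each equation } e=(X_iX_j=X_l),\\
&(c_o-c_1)\,u+c_oz .
\end{aligned}
\end{equation}

If the coefficient of $u$ in one of the elements \eqref{eq:tests} is non-zero, then $\pi_1(W_c)$ is trivial by Lemma \ref{lemma:group}(ii). This happens, for instance, whenever $c_o\neq c_1$.

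Otherwise, since $1$ and $\zeta$ are linearly independent, we have $c_e=c_i$ and $c_ic_j=c_l$ for each multiplicative equation $e$. The first two rows of \eqref{eq:tests} say that the remaining equations of $\Sigma$ hold, and the last row gives $c_o=c_1$. Thus $(c_1,\dots,c_n)$ solves $\Sigma$, and $k=c_1$ belongs to $S$. The only non-trivial element left in \eqref{eq:tests} is $kz$, so $\pi_1(W_c)\cong G_k$ by Lemma \ref{lemma:group}(i). Conversely, any solution of $\Sigma$ extends to such a vector $c$, by putting $c_e=c_i$ and $c_o=c_1$.

The Stein fillings $W_c$ therefore realise exactly the trivial group and the groups $G_k$ with $k\in S$. Any weak filling can be blown down to a minimal one without changing its fundamental group, so (2) follows from Proposition \ref{prop:fillings}.

All these groups are perfect, so $H_1(W_c;\Z)=0$. Since the boundary is a homology sphere, the intersection form of $W_c$ is unimodular. Its rank and signature do not depend on $c$ by Proposition \ref{prop:fillings}, and it is odd and indefinite by Lemma \ref{lemma:link}(iii). Hence its isomorphism type does not depend on $c$, and together with Proposition \ref{prop:fillings} this proves (1). By Freedman's classification, in the form given by Boyer \cite{Freedman,Boyer}, two smooth, compact, simply connected $4$-manifolds with the same homology sphere boundary and isomorphic intersection forms are homeomorphic relative to the boundary. This proves (3).

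It remains to obtain a hyperbolic example. By Myers' theorem \cite{Myers} there is a null-homotopic knot in $Y_S$ with hyperbolic complement. Take a Legendrian representative and stabilise it many times with both signs. Legendrian surgery on the resulting knot has framing $-a$ with $a$ large, so by Thurston's Dehn filling theorem it gives a hyperbolic rational homology sphere. Such a surgery can be found by enumeration, since closed hyperbolic $3$-manifolds are algorithmically recognisable \cite{Kuperberg}. By Theorem \ref{teo:ChM}, the minimal weak fillings of the new manifold come from those of $(Y_S,\xi_S)$ by attaching this $2$-handle, and Stein fillings give Stein fillings. The handle does not change the fundamental group, and it adds a summand $\langle-a\rangle$ to the intersection form. This gives (1) and (2). The homeomorphisms found above are the identity on the boundary, so they extend over the handle, which gives (3).
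\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Every recursively enumerable set has this form by Theorem \ref{teo:main}. Taking a set which is not recursive gives the last statement.

Conversely, fix $(Y,\xi)$ and an open book which supports it. Every Stein domain is the total space of a positive allowable Lefschetz fibration over the disc whose boundary open book supports the induced contact structure \cite{LP,AO,Pl}, and every such fibration gives a Stein domain. These fibrations can be enumerated, together with presentations of their fundamental groups. By the Giroux correspondence \cite{Giroux,BHH}, one of them fills $(Y,\xi)$ exactly when its boundary open book and the fixed one have conjugate positive stabilisations. When this is so, a finite search confirms it. Likewise, a search through Tietze transformations confirms an isomorphism with $G_k$ whenever there is one. Running all the searches in parallel enumerates the set in question.
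\end{proof}

\begin{proof}[Proofs of Corollaries \ref{cor:unique} and \ref{cor:bound}]
Given a Turing machine $T$, let $S$ be the set of all positive integers if $T$ halts, and the empty set otherwise. A machine which enumerates $S$ can be computed from $T$, and hence so can either version of $(Y_S,\xi_S)$. If $T$ does not halt, then all minimal weak fillings are simply connected, and so homeomorphic. If $T$ halts, then every $G_k$ with $k\geq1$ is the fundamental group of a Stein filling. An algorithm as in Corollary \ref{cor:unique} would therefore solve the halting problem.

For Corollary \ref{cor:bound}, let $S$ instead be the set of those $k\geq1$ such that $T$ halts and takes at least $k$ steps to do so. This set is always finite, and a machine which enumerates it can again be computed from $T$. The Stein fillings of $(Y_S,\xi_S)$ have exactly $|S|+1$ fundamental groups. A computable bound for this number would bound the running time of $T$ whenever $T$ halts, which is impossible.
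\end{proof}

\begin{remark}
The proof shows that every non-simply connected minimal filling is homeomorphic to a manifold $W_c$ indexed by a solution of $\Sigma$. A recent preprint \cite{OAI} proves that every recursively enumerable set has a Diophantine representation over the natural numbers with exactly one witness for each member. Writing natural numbers as sums of four squares, one can then choose $\Sigma$ with finitely many solutions for each $k\in S$. Granting that result, which is not used elsewhere in this paper, $(Y_S,\xi_S)$ has finitely many minimal fillings up to homeomorphism if and only if $S$ is finite. The finiteness problem is then unsolvable even with an oracle for the halting problem.
\end{remark}

\end{document}
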